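# Sharp density estimates for singular SDEs with fractional noise, and McKean–Vlasov well-posedness up to the scaling threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study SDEs driven by fractional Brownian motion with drift in $L^q_t\mathcal B^\gamma_\infty$, for $\max\{1-\frac1{Hq'},\frac12-\frac1{2H}\}<\gamma<1$. We prove that the conditional densities satisfy two-sided Gaussian bounds with the exact leading constant in the exponent. We also prove that they have Besov regularity $\gamma-1+\frac1{Hq'}$, endpoint included, in every $L^p$ scale. For $H<1$, examples show that the regularity exponents and both thresholds on $\gamma$ are optimal. Finally, we prove strong existence and uniqueness for convolutional McKean–Vlasov equations, from any initial law, in the whole subcritical range and in a critical Lorentz class. This strengthens the four main theorems of Anzeletti, Galeati, Richard and Tanré.

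## 1. Introduction

### 1.1 Setting

On $[0,T]$ consider
$$X_t=X_0+\int_0^t b_r(X_r)\,dr+B_t .\tag{1}$$
Here $B_t=\int_0^tK_H(t,r)\,dW_r$ is a $d$-dimensional fractional Brownian motion, $W$ is an $(\mathcal F_t)$-Brownian motion, and $X_0$ is $\mathcal F_0$-measurable. We allow $H\in(0,\infty)\setminus\mathbb N$, with $B^{H+1}=\int_0^\cdot B^H_r\,dr$.

Write $\mathcal B^\eta_p=B^\eta_{p,\infty}(\mathbb R^d)$. The norm of $\mathcal B^\gamma_\infty$ is $\|f\|_\gamma=\sup_{j\ge0}2^{j\gamma}\|\Pi_jf\|_{L^\infty}$, where the $\Pi_j$ are Littlewood–Paley blocks. The space of bounded Lipschitz functions is denoted $\mathrm{Lip}$, and primes denote conjugate exponents.

We take $b\in L^q([0,T];\mathcal B^\gamma_\infty)$ with $q\in(1,\infty]$, and set
$$\eta_*=\gamma-1+\frac1{Hq'},\qquad \bar\eta=\gamma-1+\frac1H .$$
We also consider the McKean–Vlasov equation
$$Y_t=Y_0+\int_0^t(\mathfrak b_r*\mu_r)(Y_r)\,dr+B_t,\qquad \mu_r=\mathcal L(Y_r).\tag{2}$$

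### 1.2 Previous results

Galeati and Gerencsér [GG] proved strong well-posedness of (1) under
$$1-\frac1{H(q'\vee2)}<\gamma<1.\tag{S}$$
For $H\neq\frac12$ and these classes of drifts, the best results I know on densities and on (2) are those of Anzeletti, Galeati, Richard and Tanré [AGRT].

* **Regularity** (their Theorem 1.2). Under (S), $\|\mathcal L(X_t|\mathcal F_u)\|_{\mathcal B^\eta_1}\le C(1+(t-u)^{-\eta H})$ for $0<\eta<\eta_*$. There is also an $L^{\tilde q}_t\mathcal B^\eta_1$ bound for $\tilde q\in(1,2]$ and $\eta<\min\{\bar\eta,\frac1{\tilde qH}\}$. They ask whether these ranges of $\eta$ can be extended.
* **Gaussian bounds** (their Theorem 1.5). For $H<\frac12$, $q=\infty$ and $\gamma>1-\frac1{2H}$, the unconditional density has two-sided Gaussian bounds, with unspecified constants in the exponent. Li, Panloup and Sieber [LPS] had treated function-valued drifts in the Girsanov regime.
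* **McKean–Vlasov** (their Theorems 1.6 and 1.7). A strong solution exists if $\mathfrak b\in L^\infty_t\mathcal B^\theta_\infty$ with $\theta>1-\frac1H$. Uniqueness in the class $\mathfrak b*\mu\in L^1_tC^1_b$ holds if $\mathfrak b\in L^\infty_t\mathcal B^\theta_p$, $\theta-\frac dp>1-\frac1H$, $\theta>1-\frac1{2H}$ and $\mathcal L(Y_0)\in L^\infty$. They leave general initial laws open. Earlier well-posedness results [GHM, GG, GLM] assume conditions of type (S) on the kernel.

For $H=\frac12$, Markovian methods give Gaussian bounds for $\gamma>-\frac12$ [PvZ, MP], Hölder continuity of every order below $1+\gamma$ [MP], and well-posedness of (2) for $\theta>-1$ [CJM].

For fractional noise outside (S), there are results on weak existence [GG, BLM], weak uniqueness [BM, BLL] and integrable drifts [BLMa]. I know of no two-sided density bounds there for general $\mathcal B^\gamma_\infty$-valued drifts.

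### 1.3 New results

Call $\gamma$ *admissible* if
$$\max\Big\{1-\frac1{Hq'},\ \frac12-\frac1{2H}\Big\}<\gamma<1.\tag{W}$$
This range contains (S), strictly when $q>2$. For $q=\infty$ and $H<1$ it lowers the threshold by $\frac12$.

Fix $\beta\in L^q([0,T])$ with $\|b_r\|_\gamma\le\beta(r)$, for instance $\beta(r)=\|b_r\|_\gamma$. Put
$$\|\beta\|_{s,t}=\|\beta\|_{L^q([s,t])},\qquad \varepsilon_{s,t}=\|\beta\|_{s,t}(t-s)^{\eta_*H},\qquad \sigma_{s,t}^2=\int_s^tK_H(t,r)^2dr .$$
Let $g_\sigma$ be the density of $N(0,\sigma^2I)$, and let $P_\sigma f=g_\sigma*f$. Write $\Delta_h^k$ for the $k$-th finite difference with step $h$, and $\mathbb E^s=\mathbb E[\,\cdot\,|\mathcal F_s]$. Initial values need not be integrable, and are simply pulled out of conditional expectations.

If $\gamma<0$, put $\gamma_0=\gamma$. If $\gamma=0$, fix an admissible $\gamma_0\in(-1,0)$. Define
$$\alpha=\begin{cases}\gamma,&\gamma>0,\\-2\gamma_0H,&\gamma\le0,\end{cases}\qquad \kappa=1+\alpha .$$
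By (W), $\alpha\in(0,1)$, so $\kappa<2$.

**Solutions.** Let $X$ be continuous and adapted, and put $\varphi=X-X_0-B$. For $\gamma>0$, $X$ is a solution if (1) holds literally. For $\gamma\le0$, it is a solution if the following two conditions hold.

* **(D1)** For each $t$, $\int_0^tP_\delta b_r(X_r)\,dr\to\varphi_t$ in probability as $\delta\to0$.
* **(D2)** For some $L<\infty$ and all $s<t$, $\ \mathbb E^s|\varphi_t-\varphi_s|\le L\|\beta\|_{s,t}(t-s)^{1/q'+\gamma_0H}$.

Proposition 9 shows that weak solutions exist under (W), and that under (S) the solution studied in [AGRT] is a solution in this sense. Constants below depend only on $d,H,T$, the exponents involved and an upper bound for $\|\beta\|_{0,T}$. They do not depend on $L$.

**Theorem 1 (density).** *Assume (W) and let $X$ be any solution. For $0\le u<t\le T$ put $\sigma=\sigma_{u,t}$ and $M=\mathbb E^uX_t$. Almost surely, $\mathcal L(X_t|\mathcal F_u)$ has a continuous positive density $\rho_{u,t}$ with the following properties.*

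**(a)** *For all $y\in\mathbb R^d$,*
$$\Big|\log\frac{\rho_{u,t}(y)}{g_\sigma(y-M)}\Big|\le C\,\varepsilon_{u,t}\Big(1+\frac{|y-M|^\kappa}{\sigma^\kappa}\Big).$$
*If $\gamma<0$, then $M$ may be replaced by $X_u+\mathbb E^u[B_t-B_u]$.*

**(b)** *For every integer $k>\eta_*$, all $y$ and all $|h|\le\sigma$,*
$$|\Delta^k_h\rho_{u,t}(y)|\le C\,(|h|/\sigma)^{\eta_*}\,g_{2\sigma}(y-M).$$
*For all $p\in[1,\infty]$ and $0<\eta\le\eta_*$,*
$$\|\rho_{u,t}\|_{\mathcal B^\eta_p}\le C(t-u)^{-H(\eta+d/p')}.$$

**(c)** *Let $p\in[1,\infty]$, $\tilde q\in[1,\infty)$ and $0<\eta\le\bar\eta$, with $H(\eta+d/p')<1/\tilde q$. Then for $u<v\le T$,*
$$\|\rho_{u,\cdot}\|_{L^{\tilde q}([u,v];\mathcal B^\eta_p)}\le C(v-u)^{1/\tilde q-H(\eta+d/p')}.$$

Parts (b) and (c) improve [AGRT, Theorem 1.2] in three ways. They replace (S) by (W), they include the endpoints, and they allow every $p$ instead of $p=1$. In particular the density is bounded and Hölder continuous in every dimension.

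Since $\kappa<2$, part (a) gives, for every $\delta\in(0,1)$,
$$C_\delta^{-1}g_{(1-\delta)\sigma}(y-M)\le\rho_{u,t}(y)\le C_\delta\, g_{(1+\delta)\sigma}(y-M).$$
Now take $q=\infty$, $u=0$ and $X_0=x_0$, and lower $\gamma$ below $0$ if necessary. This extends [AGRT, Theorem 1.5] to every $H\in(0,1)$ and every $\gamma>\frac12-\frac1{2H}$.

**Theorem 2 (optimality).** *Let $H\in(0,1)$ and $X_0=0$.*

**(i)** *Under (W), there is $b\in L^q_t\mathcal B^\gamma_\infty$ such that every solution satisfies $\mathcal L(X_T)\notin\mathcal B^\eta_p$ for all $\eta>\eta_*$ and $p\in[1,\infty]$.*

**(ii)** *Under (W), there is a time-independent $b\in\mathcal B^\gamma_\infty$ such that every solution satisfies $\mathcal L(X_t)\notin\mathcal B^\eta_p$ for all $t\in(0,T]$, $\eta>\bar\eta$ and $p\in[1,\infty]$.*

**(iii)** *If $\gamma<\frac12-\frac1{2H}$, there is a sequence of smooth drifts, bounded in $L^\infty_t\mathcal B^\gamma_\infty$, along which $|\mathbb EX_T|\to\infty$.*

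**(iv)** *If $\gamma<1-\frac1{Hq'}$, then $t^{Hd}\|\mathcal L(X_t)\|_{L^\infty}$ is unbounded over $t\in(0,T]$ and spatially smooth drifts in the unit ball of $L^q_t\mathcal B^\gamma_\infty$.*

For $H<1$, parts (i) and (ii) answer the question of [AGRT]: the ranges of $\eta$ extend to their endpoints $\eta_*$ and $\bar\eta$, and no further. The remaining constraint in Theorem 1(c) is already necessary for $b=0$. By (iii) and (iv), below either threshold in (W) there is no Gaussian upper bound around the starting point with constants controlled by the norm of $b$.

**Theorem 3 (McKean–Vlasov).** *Let $H\in(0,\infty)\setminus\mathbb N$, $\theta<1$ and $\mathfrak b\in L^1([0,T];\mathcal B^\theta_\infty)$. Assume*
$$\omega(h):=\sup_{0\le s<T}\int_s^{(s+h)\wedge T}\frac{\|\mathfrak b_t\|_\theta}{(t-s)^{(1-\theta)H}}\,dt\longrightarrow0\qquad\text{as }h\downarrow0.\tag{K}$$
*For every $\mathcal F_0$-measurable $Y_0$, equation (2) has a strong solution with $\mathfrak b*\mu\in L^1_t\mathrm{Lip}$. Pathwise uniqueness and uniqueness in law hold in this class. Two such solutions with the same noise and $Y_0-\tilde Y_0\in L^1$ satisfy*
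$$\sup_{t\le T}|Y_t-\tilde Y_t|\le C\big(|Y_0-\tilde Y_0|+\mathbb E|Y_0-\tilde Y_0|\big),\qquad C=C(d,H,T,\theta,\omega).$$

By Hölder's inequality, (K) holds for every subcritical kernel, that is, for $\mathfrak b\in L^q_t\mathcal B^\theta_\infty$ with $\theta>1-\frac1{Hq'}$. By the Hardy–Littlewood rearrangement inequality, it also holds at the critical value $\theta=1-\frac1{Hq'}$, $1<q<\infty$, if $\|\mathfrak b_\cdot\|_\theta$ lies in the Lorentz space $L^{q,1}$.

Since $\mathcal B^\theta_p\subset\mathcal B^{\theta-d/p}_\infty$, Theorem 3 removes both assumptions $\theta>1-\frac1{2H}$ and $\mathcal L(Y_0)\in L^\infty$ from [AGRT, Theorem 1.7].

We do not claim optimality for $H>1$, and we do not treat the borderline cases of (W). Uniqueness for (1) under (W) is neither claimed nor used.

**Method and credit.** Comparing $X_t$ with a conditionally Gaussian variable is the idea of [FP, Ro], also used in [AGRT]. We make this comparison at all dyadic scales and propagate a pointwise bound backwards through Gaussian bridge steps. Bridges were used differently, together with Girsanov's theorem, in [LPS, AGRT]. Section 3 adapts Lê's stochastic sewing [Lê], its Azuma–Hoeffding variants [ABLM, GG], and the a priori bounds of [Ge, GG, AGRT].

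### 1.4 Standard facts

We have
$$K_H\ge0,\qquad c(t-s)^H\le\sigma_{s,t}\le C(t-s)^H.\tag{3}$$
For $H<1$, the upper bound holds because $\sigma_{s,t}^2$ is at most the variance of a coordinate of $B_t-B_s$. The rest follows from $K_H(t,r)\ge c(t-r)^{H-1/2}$. This is [BLM, Proposition B.2] for $H<\frac12$, and is immediate from the formula for $K_H$ otherwise. Both estimates pass from $H$ to $H+1$, since $K_{H+1}(t,r)=\int_r^tK_H(v,r)\,dv$.

For $\sigma$ in a bounded interval, $\nu>0$ and $0<a\le1$, we use the heat kernel estimates
$$\begin{gathered}\|P_\sigma f\|_\gamma\le\|f\|_\gamma,\qquad \|P_\sigma f\|_{L^\infty}+\sigma\|\nabla P_\sigma f\|_{L^\infty}\le C\sigma^{-\nu}\|f\|_{-\nu},\\ \|P_\sigma f\|_{\gamma+a}\le C\sigma^{-a}\|f\|_\gamma,\qquad\|f-P_\sigma f\|_{\gamma-a}\le C\sigma^a\|f\|_\gamma .\end{gathered}\tag{4}$$
For $0<\eta<k$, by [Tr, §2.5.12],
$$\|f\|_{\mathcal B^\eta_p}\asymp\|f\|_{L^p}+\sup_{h\ne0}|h|^{-\eta}\|\Delta_h^kf\|_{L^p}.\tag{5}$$
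Finally, write $\|V\|_{m|s}=\operatorname{ess\,sup}(\mathbb E^s|V|^m)^{1/m}$. If $V'$ is $\mathcal F_s$-measurable, then $\|V-\mathbb E^sV\|_{m|s}\le2\|V-V'\|_{m|s}$.

## 2. Two estimates for perturbations of the noise

In this section $X$ is any continuous adapted process on $[u,t]$ with $X_t-X_u$ integrable. As before, $\varphi$ equals $X-B$ up to an $\mathcal F_u$-measurable constant.

Put $\sigma=\sigma_{u,t}$ and $\sigma_n=2^{-n}\sigma$. Choose $u=s_0<s_1<\cdots\uparrow t$ with $\sigma_{s_n,t}=\sigma_n$. By (3), $(t-s_n)^H\asymp\sigma_n$. With $M_n=\mathbb E^{s_n}X_t$ we have
$$M_{n+1}=M_n+\xi_n+D_n,\qquad \xi_n=\int_{s_n}^{s_{n+1}}K_H(t,r)\,dW_r,\qquad D_n=\mathbb E^{s_{n+1}}\varphi_t-\mathbb E^{s_n}\varphi_t .$$
The variable $\xi_n$ is independent of $\mathcal F_{s_n}$ and has law $N(0,3\sigma_{n+1}^2I)$. By martingale convergence and continuity of $X$, $M_n\to X_t$ almost surely. By Jensen's inequality,
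$$\|D_n\|_{m|s_n}\le\|\varphi_t-\mathbb E^{s_n}\varphi_t\|_{m|s_n}.\tag{6}$$

**Proposition 4.** *Let $\alpha\in(0,1)$ and $\kappa=1+\alpha$. Suppose there are numbers $e_n\ge0$ such that*
$$\|D_n\|_{m|s_n}\le e_n\sigma_nm^{\alpha/2}\quad(m\ge1),\qquad S:=\sum_ne_n\le S_0.$$
*Then almost surely $\mathcal L(X_t|\mathcal F_u)$ has a continuous density $\rho$, and for all $y$, $k\ge1$ and $|h|\le\sigma$,*
$$\Big|\log\frac{\rho(y)}{g_\sigma(y-M_0)}\Big|\le CS\Big(1+\frac{|y-M_0|^\kappa}{\sigma^\kappa}\Big),\tag{7}$$
$$|\Delta_h^k\rho(y)|\le C_k\,g_{2\sigma}(y-M_0)\Big[\Big(\frac{|h|}\sigma\Big)^k+\sum_ne_n\Big(1\wedge\frac{|h|}{\sigma_n}\Big)^k\Big].\tag{8}$$
*The constants depend only on $d,\alpha,S_0$ and $k$.*

*Proof.* Choose regular conditional laws of $(\xi_n,D_n)$ given $\mathcal F_u$ and $(\xi_i,D_i)_{i<n}$. After a modification on null sets, each of these kernels has first marginal $N(0,3\sigma^2_{n+1}I)$ and satisfies the moment bounds everywhere.

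Their composition is a regular conditional law of the whole sequence given $\mathcal F_u$. We work under this law, so that $M_0$ is deterministic. Let $E$ denote its expectation, and let $E_n$ denote integration of the steps $n,n+1,\dots$ for a given past.

*Step 1: one bridge step.* Fix $n$, a past, and $z\in\mathbb R^d$. Put
$$g=g_1,\qquad\zeta=2z-\xi_n/\sigma_{n+1},\qquad D=D_n/\sigma_{n+1}.$$
Under $E_n$, $\zeta\sim N(2z,3I)$, so $E_ng(\zeta)=2^{-d}g(z)$. Hence
$$Q_z[F]:=2^d\,E_n[g(\zeta)F]/g(z)$$
defines a probability measure, whose density with respect to $E_n$ is at most $2^de^{|z|^2/2}$. Completing the square shows that $\zeta\sim N(z/2,\frac34I)$ under $Q_z$.

Expanding the exponential and using the moment hypothesis, we can write $|D|=C_0e_nU^\alpha$ with $U\ge0$, $E_ne^{U^2}\le2$ and $C_0=C_0(\alpha)$. Since $(U-|z|)_+^2\le(U^2-|z|^2)_+$,
$$Q_z\,e^{(U-|z|)_+^2}\le1+e^{-|z|^2}Q_z\,e^{U^2}\le1+2^{d+1}.$$
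Therefore $R=1+|\zeta-z/2|+(U-|z|)_+$ satisfies $Q_ze^{cR^2}\le C$, uniformly in $z$. As $\kappa<2$, convexity in $\lambda$ and Jensen's inequality give, for any fixed $\lambda_0$,
$$\big|\log Q_z\,e^{\pm\lambda R^\kappa}\big|\le C_{\lambda_0}\lambda\qquad(0\le\lambda\le\lambda_0).\tag{9}$$

We have $|\zeta|\le|z|/2+R$. Since $\alpha<1$ and $R\ge1$, we also have
$$|D|\le C_0e_n(|z|+R)^\alpha\le|z|/4+CR.$$
Thus $|\zeta-\vartheta D|\le\frac34|z|+CR$ for $\vartheta\in[0,1]$. Convexity of $x\mapsto x^\kappa$ and the inequality $2\alpha\le\kappa$ yield
$$|\zeta-\vartheta D|^\kappa\le\tfrac34|z|^\kappa+CR^\kappa,\qquad\Big|\log\frac{g(\zeta-\vartheta D)}{g(\zeta)}\Big|\le Ce_n(|z|^\kappa+R^\kappa).\tag{10}$$

*Step 2: backward induction.* Let $p_N(y)=E\,g_{\sigma_N}(y-M_N)$. For fixed $N$ and $n\le N$, set
$$\psi_n(z)=\frac{E_n\,g_{\sigma_N}(M_n+\sigma_nz-M_N)}{g_{\sigma_n}(\sigma_nz)}.$$
Then $\psi_N=1$. Since $M_n+\sigma_nz=M_{n+1}+\sigma_{n+1}(\zeta-D)$, the tower property gives
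$$\psi_n(z)=Q_z\Big[\frac{g(\zeta-D)}{g(\zeta)}\,\psi_{n+1}(\zeta-D)\Big].$$
Suppose that $|\log\psi_{n+1}(x)|\le A_{n+1}+a_{n+1}|x|^\kappa$ for all $x$ and all pasts. By (9) and (10), the same holds at level $n$ with
$$a_n=\tfrac34a_{n+1}+Ce_n,\qquad A_n=A_{n+1}+C'(a_{n+1}+e_n).$$
We start from $a_N=A_N=0$. The first recursion gives $\sum_na_n\le4CS$. In particular, (9) is only used with a fixed $\lambda_0$, so $C'$ is uniform. The second recursion then gives $A_0\le C''S$. Thus (7) holds for $p_N$, uniformly in $N$. In particular,
$$p_N(y)\le Cg_{\sqrt2\sigma}(y-M_0).\tag{11}$$

*Step 3: derivatives.* We have $p_n(y)=E\,g_{\sigma_{n+1}}(y-M_n-\xi_n)$. Hence, for $k\ge0$ and with $z=(y-M_n)/\sigma_n$,
$$\nabla^k(p_{n+1}-p_n)(y)=\sigma_{n+1}^{-d-k}\,E\,E_n\big[\nabla^kg(\zeta-D)-\nabla^kg(\zeta)\big].$$
Use the mean value theorem, the bound $|\nabla^{k+1}g(x)|\le C_k(1+|x|)^{k+1}g(x)$, and (10). The inner expectation is then at most
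$$C_ke_n\,g(z)\,Q_z\big[(|z|+R)^{k+2}e^{C(|z|^\kappa+R^\kappa)}\big]\le C_ke_ne^{-|z|^2/4}.$$
Since $E\,g_{\sqrt2\sigma_n}(y-M_n)=g_{\sigma_n}*p_n(y)$, estimate (11) gives
$$|\nabla^k(p_{n+1}-p_n)(y)|\le C_k\,e_n\sigma_n^{-k}\,g_{\sqrt3\sigma}(y-M_0).\tag{12}$$

Taking $k=0$, we see that $p_N$ converges uniformly and in $L^1$ to a continuous density $\rho$. This is the density of $\lim M_N=X_t$, and (7) passes to the limit.

For (8), apply $\Delta^k_h$ to $\rho=p_0+\sum_n(p_{n+1}-p_n)$. Use (12) at orders $0$ and $k$, together with $g_{\sqrt3\sigma}(x')\le C_kg_{2\sigma}(x)$ for $|x-x'|\le k\sigma$. ∎

The second estimate needs only first moments, and it allows a weight.

**Lemma 5.** *Suppose $\|D_n\|_{1|s_n}\le e_n\sigma_n$. Let $Z$ be a continuous adapted real process on $[u,t]$ with $|Z|\le\bar Z$ and $|Z_{s_{n+1}}-Z_{s_n}|\le z_n$, where $\bar Z$ and $z_n$ are integrable and $\mathcal F_u$-measurable. Then for $\nu>0$ and bounded continuous $f$,*
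$$|\mathbb E^u[Z_tf(X_t)]|\le C\|f\|_{-\nu}\Big(\bar Z\sigma^{-\nu}+\sum_n\sigma_n^{-\nu}(z_n+\bar Ze_n)\Big).$$

*Proof.* The variables $I_n=\mathbb E^u[Z_{s_n}P_{\sigma_n}f(M_n)]$ converge to $\mathbb E^u[Z_tf(X_t)]$. Put $F=P_{\sigma_{n+1}}f$. Since $P_{\sigma_n}f(M_n)=\mathbb E^{s_n}F(M_n+\xi_n)$,
$$I_{n+1}-I_n=\mathbb E^u\big[(Z_{s_{n+1}}-Z_{s_n})F(M_{n+1})\big]+\mathbb E^u\big[Z_{s_n}\big(F(M_n+\xi_n+D_n)-F(M_n+\xi_n)\big)\big].$$
The modulus of this is at most $z_n\|F\|_{L^\infty}+\bar Ze_n\sigma_n\|\nabla F\|_{L^\infty}$. Apply (4) to these terms and to $I_0$, and sum. ∎

## 3. A priori bounds

Assume (W) throughout this section. For $0<\eta\le\bar\eta$, define
$$\Lambda_\eta(u,t)=\sup_{u\le s<t}\varepsilon_{s,t}(t-s)^{-\eta H}.$$

**Lemma 6.** *If $a\ge0$, $\tilde q\in[1,\infty)$ and $a+\eta H<1/\tilde q$, then*
$$\big\|(\cdot-u)^{-a}\Lambda_\eta(u,\cdot)\big\|_{L^{\tilde q}([u,v])}\le C\varepsilon_{u,v}(v-u)^{1/\tilde q-a-\eta H}.$$

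*Proof.* If $\eta\le\eta_*$, then $\Lambda_\eta(u,t)\le\varepsilon_{u,v}(v-u)^{-\eta H}$ for $t\le v$, and the claim follows.

Otherwise $q<\infty$ and $\lambda=(\eta-\eta_*)H\in(0,1/q]$. With $\mathcal M$ the Hardy–Littlewood maximal operator,
$$\Lambda_\eta(u,t)=\sup_s\|\beta\|_{s,t}(t-s)^{-\lambda}\le\|\beta\|_{u,v}^{1-\lambda q}\,\big(\mathcal M(\beta^q1_{[u,v]})(t)\big)^\lambda.$$
By the weak $(1,1)$ inequality, the decreasing rearrangement of the right side is at most $C\|\beta\|_{u,v}x^{-\lambda}$. The rearrangement inequality therefore bounds the $\tilde q$-th power of the norm by
$$C\|\beta\|_{u,v}^{\tilde q}\int_0^{v-u}x^{-(a+\lambda)\tilde q}\,dx.$$
This integral converges because $\lambda<\eta H$, and it gives the stated bound. ∎

**Lemma 7.** *Let $\gamma\le0$, let $\gamma_1\le\gamma_0$ be admissible, and let $X$ be a solution. Suppose that $f\in L^1_t\mathrm{Lip}$ and $\|b_r-f_r\|_{\gamma_1}\le\lambda\beta(r)$ for some $\lambda>0$. Then for $m\ge1$ and $s<t$,*
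$$\Big\|\varphi_t-\varphi_s-\int_s^tf_r(X_r)\,dr\Big\|_{m|s}\le C\lambda\,m^{-\gamma_1H}\|\beta\|_{s,t}(t-s)^{1/q'+\gamma_1H}.$$

*Proof.* We have $\|b_r\|_{\gamma_1}\le\beta(r)$, and (D2) remains true with $\gamma_1$ in place of $\gamma_0$. So we may assume $\gamma=\gamma_0=\gamma_1<0$.

Put $\nu=-\gamma$ and $a=\nu H$. By (W), $a<\frac12$, and we can fix $\eta$ with
$$\nu<\eta<\min\{\bar\eta,1/(Hq')\}.$$
Here the inequality $\nu<\bar\eta$ is exactly the condition $\gamma>\frac12-\frac1{2H}$.

For an interval $J$, let $L_J<\infty$ be the best constant in (D2) over $[s,t]\subset J$. Let $F\in L^1_t\mathrm{Lip}$ satisfy $\|F_r\|_\gamma\le\beta(r)$, and put $A_{s,t}=\int_s^tF_r(X_r)\,dr$.

*Step 1: conditional means.* Let $[s,t]\subset J$ and $r\in(s,t]$. Apply Lemma 5 on $[s,r]$ with $Z=1$. By (6) and (D2) we may take $e_n=CL_J\varepsilon_{s_n,r}\le CL_J\Lambda_\eta(s,r)\sigma_n^\eta$. This gives
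$$|\mathbb E^sF_r(X_r)|\le C\beta(r)\big[(r-s)^{-a}+L_J(t-s)^{(\eta-\nu)H}\Lambda_\eta(s,r)\big].$$
Hölder's inequality and Lemma 6 with $\tilde q=q'$ yield
$$|\mathbb E^sA_{s,t}|\le\Gamma_{s,t}:=C\|\beta\|_{s,t}(t-s)^{1/q'-a}(1+L_J\varepsilon_{s,t}).\tag{13}$$

*Step 2: moments.* Fix $[s,t]\subset J$. We may assume $\|\beta\|_{s,t}>0$. Let $\pi_n$ be the preimage of the $n$-th dyadic partition of $[0,1]$ under the map
$$v\mapsto\frac12\Big(\frac{v-s}{t-s}+\frac{\|\beta\|_{s,v}^q}{\|\beta\|_{s,t}^q}\Big).$$
If $q=\infty$, use the ordinary dyadic partition of $[s,t]$ instead. Every $[v,w]\in\pi_n$ then satisfies $\Gamma_{v,w}\le2\cdot2^{-n(1-a)}\Gamma_{s,t}$.

Set $S_n=\sum_{[v,w]\in\pi_n}\mathbb E^vA_{v,w}$. By (13), $|S_n|\le C2^{na}\Gamma_{s,t}$.

The difference $A_{s,t}-S_n$ is a sum of martingale differences. Its second moment is at most $\sum_{\pi_n}(\int_v^w\|F_r\|_{L^\infty}dr)^2$, which tends to $0$.

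If $v'$ denotes the point at which $\pi_{n+1}$ splits $[v,w]$, then
$$S_{n+1}-S_n=\sum_{[v,w]\in\pi_n}(\mathbb E^{v'}-\mathbb E^v)A_{v',w}.$$
This is a sum of $2^n$ martingale differences, each bounded by $C2^{-n(1-a)}\Gamma_{s,t}$. The conditional Azuma–Hoeffding inequality gives
$$\|S_{n+1}-S_n\|_{m|s}\le C\sqrt m\,2^{-n(1/2-a)}\Gamma_{s,t}.$$
Start the telescoping sum at the level $n$ with $m\le2^n<2m$. We obtain
$$\|A_{s,t}\|_{m|s}\le Cm^a\Gamma_{s,t}.\tag{14}$$

*Step 3: removing $L_J$.* Take $F=P_\delta b$ and $m=1$ in (14). By (D1) and Fatou's lemma,
$$L_J\le C\big(1+L_J\|\beta\|_{0,T}|J|^{\eta_*H}\big).$$
Hence $L_J\le2C$ whenever $|J|\le\ell$, where $\ell>0$ depends only on the permitted parameters. Splitting any interval into at most $T/\ell+1$ such pieces gives $L_{[0,T]}\le C'$.

Finally, apply (14) to $F=\lambda^{-1}P_\delta(b-f)$ and let $\delta\to0$. ∎

**Proposition 8.** *Every solution satisfies, for $s<t$ and $m\ge1$,*
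$$\|\varphi_t-\mathbb E^s\varphi_t\|_{m|s}\le Cm^{\alpha/2}\varepsilon_{s,t}(t-s)^H.$$
*If $\gamma<0$, the same bound holds for $\varphi_t-\varphi_s$.*

*Proof.* For $\gamma<0$, this is Lemma 7 with $f=0$.

Let $\gamma\ge0$, and write $\varsigma=(t-s)^H$ and $\varepsilon=\varepsilon_{s,t}$. Take $f=b$ if $\gamma>0$, and $f=P_\varsigma b$ if $\gamma=0$. In both cases
$$\int_s^t\|f_v\|_\alpha\, dv\le C\varepsilon\varsigma^{1-\alpha},\qquad\sup_{r\in[s,t]}\Big\|\varphi_r-\varphi_s-\int_s^rf_v(X_v)\,dv\Big\|_{m|s}\le Cm^{\alpha/2}\varepsilon\varsigma .$$
The first bound follows from Hölder's inequality and (4). The second is trivial for $\gamma>0$. For $\gamma=0$ it is Lemma 7 with $\gamma_1=\gamma_0$ and $\lambda=C\varsigma^{-\gamma_0}$.

In particular, $x=\varsigma^{-1}\sup_{r\in[s,t]}\|\varphi_r-\mathbb E^s\varphi_r\|_{m|s}$ is finite. By (3), $\|X_v-\mathbb E^sX_v\|_{m|s}\le\varsigma(x+C\sqrt m)$ for $v\in[s,t]$.

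Compare $\varphi_r$ with the $\mathcal F_s$-measurable variable $\varphi_s+\int_s^rf_v(\mathbb E^sX_v)\,dv$. The $\alpha$-Hölder continuity of $f_v$ gives
$$x\le C\varepsilon(x^\alpha+m^{\alpha/2}).$$
If $x\le\sqrt m$, then $x\le2C\varepsilon m^{\alpha/2}$. Otherwise $x\le(2C\varepsilon)^{1/(1-\alpha)}\le C'\varepsilon$, because $\varepsilon$ is bounded. ∎

For completeness, we check that our class of solutions is nonempty and contains the solutions of [AGRT]. The compactness argument is standard; compare [GG].

**Proposition 9.** *Under (W), for every initial law there is a solution on some filtered probability space. Under (S), the solution of [AGRT] is a solution in our sense, for the given filtration.*

*Proof.* Let $X^\delta$ solve (1) with drift $P_\delta b$, and let $\varphi^\delta$ be its drift part.

If $\gamma>0$, then $|\varphi^\delta_t-\varphi_s^\delta|\le C\int_s^t\beta$. If $\gamma\le0$, then $X^\delta$ satisfies (D1) and (D2) for the drift $P_\delta b$ with the same $\beta$, because $\|P_\delta b_r\|_{\mathrm{Lip}}\le C_\delta\beta(r)$. Lemma 7 then gives, uniformly in $\delta$,
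$$\|\varphi^\delta_t-\varphi^\delta_s\|_{m|s}\le C_m\|\beta\|_{s,t}(t-s)^{1/q'+\gamma_0H}.\tag{15}$$
In both cases $(\varphi^\delta)$ is tight, by the Arzelà–Ascoli theorem or Kolmogorov's criterion. Moreover, for some $c>0$,
$$\mathbb E\Big|\varphi^\delta_t-\int_0^tP_{\delta'}b_r(X^\delta_r)\,dr\Big|\le C(\delta\vee\delta')^c.\tag{16}$$
This is immediate for $\gamma>0$. For $\gamma\le0$ it follows from (4) and Lemma 7 with an admissible $\gamma_1<\gamma$.

Take a limit in law of $(X_0,W,B,\varphi^\delta)$ along a subsequence, with its completed natural filtration. Independence of the increments of $W$ from the past is preserved in the limit. So is (15), by testing against bounded continuous nonnegative functions of the past. This gives (D2). Letting $\delta\to0$ and then $\delta'\to0$ in (16) gives (D1), which is equation (1) when $\gamma>0$.

Under (S), the stability estimate [GG, Theorem 1.4] gives
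$$\big\|\sup_t|X_t-X^\delta_t|\big\|_{L^2}\le C\|b-P_\delta b\|_{L^q_t\mathcal B_\infty^{\gamma-1}}\to0$$
for the solution $X$ of [AGRT]. So (15) and (16) pass to the limit on the original space. ∎

## 4. Proof of Theorem 1

By (6) and Proposition 8, Proposition 4 applies with
$$e_n=C\varepsilon_{s_n,t}\le C2^{-n\eta_*}\varepsilon_{u,t}.$$
Hence $S\le C\varepsilon_{u,t}$, and (7) is part (a).

If $\gamma<0$, the two centres in (a) differ by $\mathbb E^u[\varphi_t-\varphi_u]$, whose modulus is at most $C\varepsilon_{u,t}\sigma$. Changing the centre alters $\log g_\sigma$ by at most $C\varepsilon_{u,t}(1+|y-M|/\sigma)$, which is absorbed in the bound.

Now let $0<\eta\le\bar\eta$ and $k>\eta$. We have $e_n\le C\Lambda_\eta(u,t)\sigma_n^\eta$ and $\sum_n\sigma_n^\eta(1\wedge|h|/\sigma_n)^k\le C|h|^\eta$. So (8) gives, for $|h|\le\sigma$,
$$|\Delta_h^k\rho_{u,t}(y)|\le C|h|^\eta\big(\sigma^{-\eta}+\Lambda_\eta(u,t)\big)g_{2\sigma}(y-M).\tag{17}$$
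For $|h|>\sigma$, part (a) gives $\|\Delta^k_h\rho_{u,t}\|_{L^p}\le2^k\|\rho_{u,t}\|_{L^p}\le C\sigma^{-d/p'}$. By (3) and (5),
$$\|\rho_{u,t}\|_{\mathcal B^\eta_p}\le C(t-u)^{-Hd/p'}\big((t-u)^{-\eta H}+\Lambda_\eta(u,t)\big).\tag{18}$$

If $\eta\le\eta_*$, then $\Lambda_\eta\le C$, and (17) and (18) give part (b).

For (c), take a regular conditional law of the whole path $X$ given $\mathcal F_u$. By Fubini's theorem, almost surely its marginals satisfy (18) for almost every $t$. Lemma 6 with $a=Hd/p'$ concludes the proof. ∎

## 5. Proof of Theorem 2

Here $H<1$. In parts (i)–(iii) the drift depends only on $x_1$ and points along the first axis. We write the computations for that coordinate. They all rest on one expansion.

**Lemma 10.** *Let $\tau=t-s>0$, $N>0$ and $w\in\mathbb R$. Let $a\ge0$ be a deterministic function with $\Theta:=N\int_s^ta\le1$. Suppose that for $r\in[s,t]$,*
$$X_r=\chi+(r-s)V+B_r+\int_s^ra(v)\sin(NX_v-wv)\,dv+R_r,$$
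*where $\chi$ and $V$ are $\mathcal F_s$-measurable and $|V|\le\bar V$ for a constant $\bar V$. Put $\varrho=N\sup_r\mathbb E|R_r|$. Then*
$$\Big|\mathbb Ee^{iNX_t}+\frac N2\int_s^ta(r)e^{iwr}e^{-N^2(t-r)^{2H}/2}dr\Big|\le C\big(\Theta^2+\Theta N\tau\bar V+\varrho+e^{-cN^2\tau^{2H}}\big).$$

*Proof.* Let $U_r=\chi+(r-s)V+B_r$, so that $N\mathbb E|X_r-U_r|\le\Theta+\varrho$. Expand the exponential to first order in the integral term, and then replace $X$ by $U$ inside that term. This gives
$$\mathbb Ee^{iNX_t}=\mathbb Ee^{iNU_t}+\frac N2\int_s^ta(r)\big(e^{-iwr}\,\mathbb Ee^{iN(U_t+U_r)}-e^{iwr}\,\mathbb Ee^{iN(U_t-U_r)}\big)dr+O(\Theta^2+\varrho).$$
Given $\mathcal F_s$, both $U_t$ and $U_t+U_r$ are Gaussian with variance at least $\sigma_{s,t}^2$, because $K_H\ge0$. Their characteristic functions at $N$ therefore have modulus at most $e^{-cN^2\tau^{2H}}$. Finally,
$$\mathbb Ee^{iN(U_t-U_r)}=\mathbb Ee^{iN(B_t-B_r)}+O(N\tau\bar V)=e^{-N^2(t-r)^{2H}/2}+O(N\tau\bar V).\qquad∎$$

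**Proof of (i) and (ii).** Let $N_j=2^{j!}$ and $\tau_j=N_j^{-1/H}$ for $j\ge j_0$, with $j_0$ large. Put
$$b_r(x)=\sum_ja_j(r)\sin(N_jx).$$
By lacunarity, $\|b_r\|_\gamma\asymp\sup_jN_j^\gamma a_j(r)$. We make the following choices.

* For (i), take $a_j=j^{-1}N_j^{-\gamma}\tau_j^{-1/q}1_{[T-2\tau_j,\,T-\tau_j]}$, $t=T$ and $\lambda_j=j^{-1}N_j^{-\eta_*}$. The time intervals are disjoint and $q>1$, so $b\in L^q_t\mathcal B^\gamma_\infty$.
* For (ii), take $a_j=N_j^{-\gamma}$, any $t\in(0,T]$, and $\lambda_j=N_j^{-\bar\eta}$.

In both cases $N_j\int_{t-2\tau_j}^{t-\tau_j}a_j=\lambda_j$.

Fix $\delta$ with $0<2\delta<\min\{\eta_*,\,1-\gamma,\,\frac1H-1\}$. For large $j$ put $N=N_j$, $\tau=N^\delta\tau_j$ and $s=t-\tau$.

On $[s,t]$, the modes of index below $j$ sum to a time-independent function $f$. Since $N_{j-1}=N^{1/j}$, we have $\|f\|_{\mathrm{Lip}}\le N^{o(1)}$. In case (i), $f=0$.

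Apply Lemma 10 with $w=0$, $a=a_j$, $\chi=X_s-B_s$ and $V=f(X_s)$. The remainder is
$$R_r=\int_s^r\big(f(X_v)-f(X_s)\big)dv+R'_r,$$
where $R'$ is the contribution of the modes of index above $j$. We check that every error term is $o(\lambda_j)$.

* For $\gamma_1<\gamma$, the modes above $j$ have $\mathcal B^{\gamma_1}_\infty$-norm at most $CN^{-(j+1)(\gamma-\gamma_1)}\beta(r)$. Hence $\sup_r\mathbb E|R'_r|$ decays faster than every power of $N$. This is direct if $\gamma>0$, and follows from Lemma 7 if $\gamma\le0$.
* In case (ii), $\mathbb E|X_v-X_s|\le C\tau^H$, by boundedness of $b$ if $\gamma>0$ and by Lemma 7 otherwise. So the first part of $R$ contributes at most $N^{1+o(1)}\tau^{1+H}\le N^{-1/H+2\delta+o(1)}=o(\lambda_j)$ to $\varrho$.
* We have $\Theta\le N^\delta\lambda_j$. Hence $\Theta^2=o(\lambda_j)$, and $\Theta N\tau\bar V\le\lambda_jN^{1-1/H+2\delta+o(1)}=o(\lambda_j)$.
* The last error term is $e^{-cN^{2\delta H}}=o(\lambda_j)$.

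The integral term in Lemma 10 has a nonnegative integrand. Restricting it to $[t-2\tau_j,t-\tau_j]$ shows that this term is at least $\frac12e^{-2}\lambda_j$. Therefore, for large $j$,
$$|\mathbb Ee^{iN_jX_t}|\ge c\lambda_j.\tag{19}$$

Suppose the density $\rho$ of $X_t$ lies in $\mathcal B^\eta_p$. Take $k>\eta$, $h=(\pi/N,0,\dots,0)$ and any $\delta'>0$. Split the $L^1$ norm at radius $N^{\delta'}$ and use (5). For large $N$,
$$2^k|\mathbb Ee^{iNX_t}|\le\|\Delta^k_h\rho\|_{L^1}\le CN^{\delta'd-\eta}+2^k\,\mathbb P(|X_t|>N^{\delta'}-1).$$
Since $X_t$ has all moments, the last term decays faster than every power of $N$. As $\delta'$ is arbitrary, (19) forces $\eta\le\eta_*$ in case (i) and $\eta\le\bar\eta$ in case (ii). ∎

**Proof of (iii).** We use a travelling wave, which produces a stochastic Stokes drift; compare [JL].

Increasing $\gamma$ if necessary, assume $1-\frac1H<\gamma<\frac12-\frac1{2H}$, so that $\bar\eta>0$. Let
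$$b_r(x)=N^{-\gamma}\sin(Nx-N^{1/H}r).$$
These drifts are bounded in $L^\infty_t\mathcal B^\gamma_\infty$ as $N\to\infty$.

Put $\tau=N^{\delta-1/H}$ with $0<2\delta<\bar\eta$. Apply Lemma 10 with $w=N^{1/H}$, $V=0$, $R=0$ and $\Theta=N^{\delta-\bar\eta}$. Uniformly in $t\in[\tau,T]$, it gives
$$\mathbb Ee^{i(NX_t-wt)}=-\tfrac12N^{-\bar\eta}\Big(\int_0^\infty e^{-iv}e^{-v^{2H}/2}dv+o(1)\Big).$$
Taking imaginary parts,
$$\mathbb E\,b_t(X_t)=(c_H+o(1))\,N^{1-2\gamma-1/H},\qquad c_H=\tfrac12\int_0^\infty\sin v\;e^{-v^{2H}/2}\,dv .$$
We have $c_H>0$ because the weight is strictly decreasing, and the exponent $1-2\gamma-\frac1H$ is positive. The interval $[0,\tau]$ contributes at most $\Theta/N$ to $|\mathbb EX_T|$. Hence $\mathbb EX_T\to\infty$. ∎

**Proof of (iv).** Let $X^A$ solve $dX=-A\sin(X)\,dt+dB$ on $[0,1]$, coordinatewise, starting from $0$.

Fix $\epsilon\in(0,1)$. If the modulus of a coordinate crosses from $\epsilon/2$ to $\epsilon$ during $[s,t]$, staying between these levels, then
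$$|B_t-B_s|\ge\epsilon/2+A\sin(\epsilon/2)(t-s).$$
By uniform continuity of $B$, this is impossible for large $A$. So $X_1^A\to0$ almost surely, and $\|\mathcal L(X^A_1)\|_{L^\infty}\to\infty$ as $A\to\infty$.

Now take $b_r(x)=-A\lambda^{H-1}\sin(\lambda^{-H}x)1_{r\le\lambda}$. Its $L^q_t\mathcal B^\gamma_\infty$-norm is at most $CA\lambda^{-\eta_*H}$. Since $\eta_*<0$, this is at most $1$ for small $\lambda$. By self-similarity, $\lambda^{Hd}\|\mathcal L(X_\lambda)\|_{L^\infty}=\|\mathcal L(X_1^A)\|_{L^\infty}$. ∎

## 6. Proof of Theorem 3

The difference of two solutions driven by the same noise has bounded variation in time. It can therefore serve as the weight $Z$ in Lemma 5, and this gives a contraction.

Put $\nu=1-\theta>0$. For $[u,v]\subset[0,T]$, let $\mathcal D_{u,v}$ be the set of jointly measurable drifts $c$ with $\int_u^v\|c_r\|_{\mathrm{Lip}}\,dr\le1$. Equip it with the metric
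$$\mathsf d(c,\tilde c)=\int_u^v\|c_r-\tilde c_r\|_{L^\infty}\,dr.$$
It is complete, by Fatou's lemma and lower semicontinuity of the Lipschitz norm.

**Lemma 11.** *Let $c,\tilde c\in\mathcal D_{u,v}$. Let $X,\tilde X$ solve (1) on $[u,v]$ with these drifts and the same noise, from $\mathcal F_u$-measurable initial values with $X_u-\tilde X_u\in L^1$. Then, with $C_1=C_1(d,H,T,\theta)$,*
$$\int_u^v\|\mathfrak b_t*\mathcal L(X_t)\|_{\mathrm{Lip}}\,dt\le C_1\,\omega(v-u),\tag{20}$$
$$\int_u^v\big\|\mathfrak b_t*\big(\mathcal L(X_t)-\mathcal L(\tilde X_t)\big)\big\|_{L^\infty}dt\le C_1\,\omega(v-u)\big(\mathbb E|X_u-\tilde X_u|+\mathsf d(c,\tilde c)\big).\tag{21}$$

*Proof.* Put $\ell(r)=\|c_r\|_{\mathrm{Lip}}+\|\tilde c_r\|_{\mathrm{Lip}}$, so that $\int_u^v\ell\le2$. For $\phi\ge0$ define
$$\mathcal I\phi(t)=\int_u^t(t-r)^{-\nu H}\phi(r)\,dr.$$
By Fubini's theorem and the definition of $\omega$,
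$$\int_u^v\|\mathfrak b_t\|_\theta(t-u)^{-\nu H}dt\le\omega(v-u),\qquad\int_u^v\|\mathfrak b_t\|_\theta\,\mathcal I\phi(t)\,dt\le\omega(v-u)\int_u^v\phi.\tag{22}$$

Fix $t\in(u,v]$ and use the notation of Section 2. If $s_n\le r$, then $\sigma_n\ge\sigma_{r,t}\ge C^{-1}(t-r)^H$. Summing a geometric series gives
$$\sum_n\sigma_n^{-\nu}\int_{s_n}^t\phi\le C\,\mathcal I\phi(t).\tag{23}$$

Consider any solution whose drift is a convex combination of $c$ and $\tilde c$. Its drift part satisfies, for $u\le s\le t'\le t$,
$$\mathbb E^s|\varphi_{t'}-\mathbb E^s\varphi_{t'}|\le2\int_s^{t'}\ell(r)\big(\mathbb E^s|\varphi_r-\mathbb E^s\varphi_r|+C(t-s)^H\big)dr .$$
By Grönwall's lemma and (6), Lemma 5 applies to it with $e_n=C\int_{s_n}^t\ell$.

For $x\in\mathbb R^d$ and $\delta>0$, let $f$ be a component of $y\mapsto P_\delta\mathfrak b_t(x-y)$. Then $\|f\|_{-\nu}+\|\nabla f\|_{-\nu}\le C\|\mathfrak b_t\|_\theta$, uniformly in $x$ and $\delta$.

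*Proof of (20).* Apply Lemma 5 with $Z=1$ to $f$ and to its first derivatives, and use (23). Taking the supremum over $x$ and letting $\delta\to0$ gives
$$\|\mathfrak b_t*\mathcal L(X_t)\|_{\mathrm{Lip}}\le C\|\mathfrak b_t\|_\theta\big((t-u)^{-\nu H}+\mathcal I\ell(t)\big).$$
Now (20) follows from (22).

*Proof of (21).* Let $J\in\mathbb N$. For $0\le i\le J$, let $X^i$ be the solution with drift $c+\frac iJ(\tilde c-c)$ and initial value $X_u+\frac iJ(\tilde X_u-X_u)$. Put $Z^i=J(X^{i+1}-X^i)$ and $\psi(r)=\|c_r-\tilde c_r\|_{L^\infty}$.

The noise cancels in $Z^i$. Thus $Z^i$ is absolutely continuous, with $Z^i_u=\tilde X_u-X_u$ and $|\dot Z^i|\le\ell|Z^i|+\psi$. Consequently
$$|Z^i|\le\bar Z:=e^2\big(|X_u-\tilde X_u|+\mathsf d(c,\tilde c)\big),\qquad|Z^i_{s_{n+1}}-Z^i_{s_n}|\le\int_{s_n}^t(\bar Z\ell+\psi).$$
Apply Lemma 5 to $X^i$, with the components of $Z^i$ as weights. Together with (23), this gives
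$$\big|\mathbb E[Z^i_t\cdot\nabla f(X^i_t)]\big|\le C\|\mathfrak b_t\|_\theta\Big(\mathbb E[\bar Z]\,\big((t-u)^{-\nu H}+\mathcal I\ell(t)\big)+\mathcal I\psi(t)\Big).\tag{24}$$
Since $f$ has bounded first and second derivatives, Taylor's formula gives
$$\Big|\mathbb Ef(\tilde X_t)-\mathbb Ef(X_t)-\frac1J\sum_{i<J}\mathbb E[Z_t^i\cdot\nabla f(X^i_t)]\Big|\le C_f\,\mathbb E\big[\bar Z\wedge(\bar Z^2/J)\big].$$
The right side tends to $0$ as $J\to\infty$. Hence $|\mathbb Ef(\tilde X_t)-\mathbb Ef(X_t)|$ is bounded by the right side of (24). Take the supremum over $x$, let $\delta\to0$, and integrate in $t$ using (22). This proves (21). ∎

**Proof of Theorem 3.** By (K), choose $h>0$ with $C_1\omega(h)\le\frac12$.

*Existence.* Let $v-u\le h$ and fix an $\mathcal F_u$-measurable initial value. For $c\in\mathcal D_{u,v}$, let $X^c$ be the solution with drift $c$. By (20) and (21), the map
$$c\mapsto\big(\mathfrak b_t*\mathcal L(X^c_t)\big)_{t\in[u,v]}$$
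sends $\mathcal D_{u,v}$ to itself and is a contraction. Its fixed point solves (2) on $[u,v]$.

The length $h$ does not depend on the initial value, so $\lceil T/h\rceil$ steps give a solution on $[0,T]$. It is strong, because it solves an ordinary integral equation with a deterministic drift in $L^1_t\mathrm{Lip}$.

*Pathwise uniqueness.* Let $Y,\tilde Y$ be solutions with drifts $c,\tilde c\in L^1_t\mathrm{Lip}$ and $Y_0-\tilde Y_0\in L^1$. Partition $[0,T]$ into finitely many intervals $[u,v]$ of length at most $h$ on which $c,\tilde c\in\mathcal D_{u,v}$. On each of them, (21) gives $\mathsf d(c,\tilde c)\le\mathbb E|Y_u-\tilde Y_u|$. By Grönwall's lemma,
$$\sup_{[u,v]}|Y-\tilde Y|\le e\big(|Y_u-\tilde Y_u|+\mathbb E|Y_u-\tilde Y_u|\big).\tag{25}$$
If $Y_0=\tilde Y_0$, induction gives $Y=\tilde Y$.

*Stability.* By uniqueness, both solutions are the ones constructed above. So (25) holds on the $\lceil T/h\rceil$ intervals of that construction. Iterating it gives the stability estimate.

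*Uniqueness in law.* A solution with drift $c$ has the form $\Phi_c(Y_0,B)$ for a deterministic measurable map $\Phi_c$, and $Y_0$ is independent of $B$. Take any other filtered space with data $(Y_0',B')$ and $\mathcal L(Y_0')=\mathcal L(Y_0)$. The process $\Phi_c(Y_0',B')$ has the same law as the original solution, so it solves (2) on that space. By pathwise uniqueness it is the only solution there. ∎
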